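\documentclass[11pt, leqno, a4paper]{article}
\usepackage{amscd, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\DMn}{{\rm DM}^{{\rm eff},-}_{\rm Nis}}
\newcommand{\DMe}{{\rm DM}^{{\rm eff},-}_{\rm et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof of the Spie{\ss}-Yamazaki counterexample to Somekawa's conjecture}
\author{Claude}
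\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spie{\ss} and Yamazaki proved that the Galois symbol $K(K;T,T)/n\to H^2(K,T[n]\otimes T[n])$ has a non-zero kernel when $T$ is the norm one torus of a suitable cyclic extension of degree $n$. We reprove their theorem, under the same hypotheses, by writing down an element of the kernel and evaluating the Galois symbol modulo $n^2$ on it. We also recover the failure of Beilinson's conjecture for $M(T\times T)$.
\end{abstract}

\section{Introduction}

Fix a field $K$ and a positive integer $n$ invertible in $K$. By the Milnor-Bloch-Kato conjecture, now a theorem of Rost and Voevodsky, the Galois symbol identifies $K^M_m(K)/n$ with $H^m(K,\bZ/n\bZ(m))$. Somekawa \cite{So} extended the symbol to semi-abelian varieties $A_1,\ldots,A_m$ in place of $\bG_m,\ldots,\bG_m$, and he predicted that the resulting map
\[
K(K;A_1,\ldots,A_m)/n\lra H^m(K,A_1[n]\otimes\ldots\otimes A_m[n])
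\]
would still be injective.

Spie{\ss} and Yamazaki (\cite{SY}, Proposition 6) disproved this. Their theorem says that injectivity fails for the pair $(T,T)$, where $T$ is the norm one torus of a cyclic extension $L/K$ of degree $n$, whenever $\mu_{n^2}\subset K$ and some non-zero class in $H^3(K,\bZ/n\bZ(2))$ vanishes over $L$. They first identify $K(K;T,T)$ with the Galois coinvariants of $K(L;T,T)$, using right exactness and Weil restriction for Somekawa's groups. They then pass to cohomology by Somekawa's isomorphism $K(L;\bG_m,\bG_m)\cong K_2(L)$ and the Merkurjev-Suslin theorem, and study the corestriction on coinvariants by means of a distinguished triangle and a spectral sequence.

In section \ref{section:somekawa} we prove the same theorem without determining any $K$-group. The idea is easiest to see for $n=2$. Then $T_L\cong\bG_m$, so two elements $a,b\in K^*$ define a symbol $z=\{a,b\}_{L/K}$ in $K(K;T,T)$. Its Galois symbol modulo $r$ is $\cor\res\,(a,b)=2(a,b)\in H^2(K,\bZ/r\bZ(2))$, which vanishes for $r=2$. By Hilbert 90, every value of the Galois symbol is a corestriction from $L$. Hence if $z$ is divisible by $2$, then for $r=4$ the class $2(a,b)$ is twice a corestriction. As $\mu_4\subset K$, we may cancel the factor $2$ and find that $(a,b)$ is a corestriction modulo $2$. So it suffices to choose $a,b$ for which this is false.

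For the existence of counterexamples this argument needs only Kummer theory and the definition of the Galois symbol. The Merkurjev-Suslin theorem, of which we use only the surjectivity, serves to produce $a$ and $b$ from the hypothesis on $H^3$. In section \ref{section:beilinson} the same pair $a,b$ gives the second counterexample of \cite{SY}, to a conjecture of Beilinson.

No result of \cite{SY} is assumed, but besides the torus we take two observations from there: the norm is surjective on points of $T$, and the tensor square of the cocharacter group has a trivial direct summand modulo $n$. Comparing the symbols modulo $p$ and $p^2$ is also the method by which Hiranouchi \cite{Hi} has recently disproved Somekawa's conjecture for certain supersingular elliptic curves over $p$-adic fields; he compares the orders of the two images, using local duality and formal groups. Lemma \ref{lemma:cor} is a weak form of known exact sequences for cyclic extensions (\cite{V2}, \S 5, and Positselski \cite{Po}), and we prove it directly.

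\section{The counterexample to Somekawa's conjecture}
\label{section:somekawa}

\paragraph{Galois symbols} Let $T$ be a torus over $K$. The group $K(K;T,T)$ is generated by bilinear symbols $\{x,y\}_{E/K}$, where $E/K$ is a finite field extension and $x,y\in T(E)$. The only other defining relation that we use is the projection formula
\[
\{N_{E'/E}(x'),y\}_{E/K}=\{x',y\}_{E'/K}\qquad (x'\in T(E'),\ y\in T(E)).
\]
For $r$ invertible in $K$ let $(x)_r\in H^1(E,T[r])$ be the Kummer class of $x$. The Galois symbol modulo $r$ (\cite{So}, Proposition 1.5) is the homomorphism
\[
h_r:K(K;T,T)\lra H^2(K,T[r]\otimes T[r]),\quad \{x,y\}_{E/K}\mapsto\cor_{E/K}((x)_r\cup(y)_r).
\]
As usual, the corestriction for a purely inseparable extension is multiplication by the degree.

Put $\bZ/r\bZ(2)=\mu_r\otimes\mu_r$, and write $(a,b)_r=(a)_r\cup(b)_r\in H^2(K,\bZ/r\bZ(2))$ for $a,b\in K^*$. The tensor square $\pi$ of the $n$-th power map $\mu_{n^2}\to\mu_n$ fits into an exact sequence
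\begin{equation}
\label{eqn:level}
0\lra\bZ/n\bZ(2)\stackrel{\iota}{\lra}\bZ/n^2\bZ(2)\stackrel{\pi}{\lra}\bZ/n\bZ(2)\lra0,\qquad\iota\circ\pi=n.
\end{equation}
We keep the letters $\iota,\pi$ for the induced maps on cohomology. Thus $\pi(a,b)_{n^2}=(a,b)_n$.

\paragraph{The norm one torus} From now on $L/K$ is cyclic of degree $n$, with $n$ invertible in $K$ and $G=\Gal(L/K)=\langle\sigma\rangle$, and $T$ is the kernel of the norm $\Res_{L/K}\bG_m\to\bG_m$. The maps $\res$ and $\cor$ without subscript refer to $L/K$. The cocharacter group $X$ of $T$ is the augmentation ideal of $\bZ[G]$. With $S=\sum_{g\in G}g$ we have exact sequences of $G$-lattices
\begin{gather}
\label{eqn:aug}
0\lra X\lra\bZ[G]\stackrel{\epsilon}{\lra}\bZ\lra0,\\
\label{eqn:coaug}
0\lra\bZ\stackrel{S}{\lra}\bZ[G]\stackrel{1-\sigma}{\lra}X\lra0.
\end{gather}

\begin{lemma}
\label{lemma:norm}
The symbols $\{x,y\}_{E/K}$ with $E\supseteq L$ generate $K(K;T,T)$. In particular every value of $h_r$ is a corestriction from $L$.
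\end{lemma}

\begin{proof}
Let $E/K$ be any finite extension and $x,y\in T(E)$. By (\ref{eqn:coaug}) the surjection $1-\sigma:\Res_{L/K}\bG_m\to T$ has kernel $\bG_m$, so it is onto on $E$-points by Hilbert 90. It factors through the norm $\Res_{L/K}T_L\to T$: on cocharacters the norm is $\epsilon\otimes1:\bZ[G]\otimes X\to X$, and $g\mapsto g\otimes g(1-\sigma)$ is a $G$-linear lift of $1-\sigma$. Hence the norm $T(E\otimes_KL)\to T(E)$ is onto. Write $E\otimes_KL$ as a product of fields $E_j$ and $x=\prod_jN_{E_j/E}(x_j)$. Then $\{x,y\}_{E/K}=\sum_j\{x_j,y\}_{E_j/K}$, and each $E_j$ contains $L$.
\end{proof}

We also need an invariant tensor and an invariant bilinear form on $X$ (compare \cite{SY}, Lemma 7). Put
\[
\omega=\sum_{g\in G}(g-1)\otimes g(1-\sigma)\ \in X\otimes X.
\]
Since $S(1-\sigma)=0$, we have $\omega=\sum_g g\otimes g(1-\sigma)$ in $\bZ[G]\otimes X$, so $\omega$ is $G$-invariant. Let $\langle\ ,\ \rangle$ be the form on $\bZ[G]$ for which $G$ is an orthonormal basis. As $\langle X,S\rangle=0$, sequence (\ref{eqn:coaug}) shows that
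\[
B:X\otimes X\lra\bZ,\quad x\otimes y(1-\sigma)\mapsto\langle x,y\rangle\qquad(x\in X,\ y\in\bZ[G])
\]
is well defined. It is $G$-invariant, and $B(\omega)=\sum_g\langle g-1,g\rangle=n-1$. Since $T[r]\otimes T[r]=X\otimes X\otimes\bZ/r\bZ(2)$, we obtain maps of Galois modules
\begin{equation}
\label{eqn:summand}
\bZ/r\bZ(2)\stackrel{\omega_*}{\lra}T[r]\otimes T[r]\stackrel{B_*}{\lra}\bZ/r\bZ(2),\qquad B_*\circ\omega_*=n-1.
\end{equation}

\paragraph{Symbols which are not corestrictions} Let $H^i(L/K,M)$ denote the kernel of $\res:H^i(K,M)\to H^i(L,M)$. The next lemma uses the following part of the Merkurjev-Suslin theorem \cite{MS}: for any field $F$ in which $n$ is invertible, the classes $(a,b)_n$ with $a,b\in F^*$ generate $H^2(F,\bZ/n\bZ(2))$.

\begin{lemma}
\label{lemma:cor}
If $H^3(L/K,\bZ/n\bZ(2))\ne0$, then there are $a,b\in K^*$ such that
\begin{equation}
\label{eqn:ab}
(a,b)_n\notin\cor H^2(L,\bZ/n\bZ(2)).
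\end{equation}
\end{lemma}

\begin{proof}
For a $G$-lattice $Y$ put $H^i_r(Y)=H^i(K,Y\otimes\bZ/r\bZ(2))$. By Shapiro's lemma $H^i_r(\bZ[G])=H^i(L,\bZ/r\bZ(2))$, with $\epsilon$ inducing $\cor$ and $S$ inducing $\res$. Call $Y$ {\it liftable} if $\pi:H^2_{n^2}(Y)\to H^2_n(Y)$ is onto. By (\ref{eqn:level}) this is equivalent to the injectivity of $\iota:H^3_n(Y)\to H^3_{n^2}(Y)$. Since symbols lift, $\bZ$ and $\bZ[G]$ are liftable by Merkurjev-Suslin.

Suppose that no pair $a,b$ satisfies (\ref{eqn:ab}). Then $\cor:H^2_n(\bZ[G])\to H^2_n(\bZ)$ is onto, because symbols generate the target. By (\ref{eqn:aug}) the upper arrow of
\[
\begin{CD}
H^3_n(X)@>>>H^3_n(\bZ[G])\\
@VV\iota V@VV\iota V\\
H^3_{n^2}(X)@>>>H^3_{n^2}(\bZ[G])
\end{CD}
\]
is therefore injective. So is the right arrow, hence also the left one. Thus $X$ is liftable.

Let $\xi\in H^3_n(\bZ)$ with $\res\xi=0$, and let $\delta$ be the connecting map of (\ref{eqn:coaug}). Then $\xi\in\delta H^2_n(X)$, so $\xi=\delta\pi\eta=\pi\delta\eta$ for some $\eta\in H^2_{n^2}(X)$. Hence
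\[
\iota\xi=n\,\delta\eta=\cor\res\delta\eta=0.
\]
As $\bZ$ is liftable, $\xi=0$. This contradicts the hypothesis.
\end{proof}

\paragraph{The counterexample} Each $\lambda\in X$ is a homomorphism $\bG_m\to T$ defined over $L$. We write $\lambda\otimes a\in T(L)$ for its value at $a$. For $a,b\in K^*$ define
\[
z(a,b)=\sum_{g\in G}\{(g-1)\otimes a,\ g(1-\sigma)\otimes b\}_{L/K}\ \in K(K;T,T).
\]

\begin{proposition}
\label{proposition:element}
Assume that $\mu_{n^2}\subset K$ and that $a,b\in K^*$ satisfy {\rm(\ref{eqn:ab})}. Then $z=z(a,b)$ is killed by $h_n$ and is not divisible by $n$ in $K(K;T,T)$.
\end{proposition}

\begin{proof}
By functoriality the Kummer class of $\lambda\otimes a$ is $\lambda\otimes\res\,(a)_r\in H^1(L,X\otimes\mu_r)$. Taking cup products and summing over $g$, we get
\begin{equation}
\label{eqn:value}
h_r(z)=\cor\res\,\omega_*(a,b)_r=n\,\omega_*(a,b)_r.
\end{equation}
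In particular $h_n(z)=0$.

Suppose that $z=nw$. By Lemma \ref{lemma:norm} we have $B_*h_{n^2}(w)=\cor y$ for some $y\in H^2(L,\bZ/n^2\bZ(2))$. Apply $B_*$ to (\ref{eqn:value}) with $r=n^2$. By (\ref{eqn:summand}), the class
\[
u=(n-1)(a,b)_{n^2}-\cor y
\]
satisfies $\iota\pi u=nu=0$. Since $\mu_{n^2}\subset K$, Kummer theory identifies the map $\pi:H^1(K,\bZ/n^2\bZ(2))\to H^1(K,\bZ/n\bZ(2))$ with the surjection $K^*/(K^*)^{n^2}\to K^*/(K^*)^n$. By (\ref{eqn:level}), $\iota$ is therefore injective on $H^2(K,\bZ/n\bZ(2))$. Hence $\pi u=0$, that is, $(a,b)_n=-\cor\pi y$. This contradicts (\ref{eqn:ab}).
\end{proof}

Lemma \ref{lemma:cor} and Proposition \ref{proposition:element} together prove the theorem of \cite{SY}.

\begin{theorem}[Spie{\ss}-Yamazaki]
\label{theorem:main}
Let $T$ be the norm one torus of a cyclic extension $L/K$ whose degree $n$ is invertible in $K$. If $\mu_{n^2}\subset K$ and $H^3(L/K,\bZ/n\bZ(2))\ne0$, then the Galois symbol
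\[
K(K;T,T)/n\lra H^2(K,T[n]\otimes T[n])
\]
has a non-zero kernel.\qed
\end{theorem}

\begin{remarks}
(a) Proposition \ref{proposition:element} alone gives a counterexample for every $n\ge2$. Take $K=\bC((t_1))((t_2))((t_3))$ and $L=K(\sqrt[n]{t_1})$. The absolute Galois group of $K$ is $\widehat{\bZ}^3$, and $H^*(K,\bZ/n\bZ)$ is the exterior algebra on the three classes $(t_i)_n$. Thus $(t_1)_n\cup(t_2,t_3)_n\ne0$. On the other hand $(t_1)_n\cup\cor y=\cor(\res\,(t_1)_n\cup y)=0$ for every $y$. So $(t_2,t_3)$ satisfies (\ref{eqn:ab}), and $z(t_2,t_3)$ gives a non-zero element of the kernel. Neither the Merkurjev-Suslin theorem nor higher local class field theory is involved.

(b) The condition $\mu_{n^2}\subset K$ cannot be weakened to $\mu_n\subset K$. For the extension $\bC/\bR$ we have $H^3(\bC/\bR,\bZ/2\bZ)\ne0$, whereas $K(\bR;T,T)$ is divisible by Lemma \ref{lemma:norm}.
\end{remarks}

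\section{The counterexample to Beilinson's conjecture}
\label{section:beilinson}

Suppose that $K$ has characteristic zero, and let $\alpha^*:\DMn(K)\to\DMe(K)$ be the tensor functor from Nisnevich to {\'e}tale effective motives (\cite{V1}, \cite{MVW}). Beilinson's conjecture, as stated in \cite{SY}, \S3, predicts that $M(V)\to t_{\le0}R\alpha_*\alpha^*M(V)$ is an isomorphism for every smooth affine $K$-scheme $V$. Evaluating the cohomology sheaves of degree $0$ at $K$, it would follow that
\begin{equation}
\label{eqn:beilinson}
\alpha^*:\Hom(\bZ,M(V))\lra\Hom(\bZ,\alpha^*M(V))
\end{equation}
is bijective.

Let $n=2$, and regard $T$ and $\bG_m$ as sheaves with transfers. For $E/K$ finite let $\tau_E:\bZ\to M(\Spec E)$ be the transfer. We use three general facts.
\begin{itemize}
\item[(i)] The motive of a smooth affine curve with a rational point is the sum of $\bZ$ and its generalized Jacobian (\cite{V1}, Theorem 3.4.2). In particular $M(T)\cong\bZ\oplus T$ (see also \cite{HK}, 7.3).
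\item[(ii)] The rule $\{x,y\}_{E/K}\mapsto(x\otimes y)\circ\tau_E$ defines a surjection from $K(K;T,T)$ onto $\Hom(\bZ,T\otimes T)$ (\cite{KY}, Theorem 5.3).
\item[(iii)] In $\DMe(K)$ one has $\Hom(\alpha^*M(\Spec E),\bZ/2\bZ[2])=H^2(E,\bZ/2\bZ)$, and composition with $\tau_E$ is the corestriction (\cite{MVW}, Lectures 6 and 9).
\end{itemize}

\begin{proposition}
\label{proposition:beilinson}
Let $L/K$ be quadratic, and assume that some $a,b\in K^*$ satisfy {\rm(\ref{eqn:ab})}. Then {\rm(\ref{eqn:beilinson})} is not surjective for $V=T^m$, for any $m\ge2$.
\end{proposition}

\begin{proof}
By (i), $T\otimes T$ is a direct summand of $M(T^m)$, so it suffices to treat this summand. By (ii) and Lemma \ref{lemma:norm}, every morphism $\bZ\to T\otimes T$ in $\DMn(K)$ factors through $\tau_L$.

In the {\'e}tale topology $T$ is the twist $X\otimes\bG_m$ of $\bG_m$ by the locally constant sheaf $X$ of rank one, and $X\otimes X\cong\bZ$. Hence $\alpha^*(T\otimes T)\cong\alpha^*(\bG_m\otimes\bG_m)$, and $a\otimes b$ defines a morphism $\phi:\bZ\to\alpha^*(T\otimes T)$. The product of two Kummer maps $\alpha^*\bG_m\to\bZ/2\bZ[1]$ is a morphism $\alpha^*(\bG_m\otimes\bG_m)\to\bZ/2\bZ[2]$ whose composite with $\phi$ is $(a,b)_2$. By (iii) and (\ref{eqn:ab}), $\phi$ does not factor through $\tau_L$. It is therefore not in the image of $\alpha^*$.
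\end{proof}

\begin{remark}
In \cite{SY}, Proposition 11, the conjecture is disproved for $T^m$, $m\ge2$, when $H^{m+1}(L/K,\bZ/2\bZ)\ne0$. Proposition \ref{proposition:beilinson} covers all these cases. Indeed, (\ref{eqn:aug}) modulo $2$ identifies this group with the cokernel of $\cor$ in degree $m$. By the Milnor conjecture \cite{V2}, some product $(a_1)_2\cup\ldots\cup(a_m)_2$ is then not a corestriction, and by the projection formula neither is $(a_1,a_2)_2$. Spie{\ss} and Yamazaki also compute the kernel and cokernel of (\ref{eqn:beilinson}) for $T\times T$, and locate a failure for $T^m$ in degree $2-m$ or $3-m$. These two supplements are not reproved here.
\end{remark}

\end{document}
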